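# A block decomposition theorem for Hoffman colorings, and classification beyond least eigenvalue −2

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Decomposition Theorem of Abiad, Bosma and van Veluw shows that the color classes of a Hoffman coloring are weight-equitable. We prove that, if there are sufficiently many colors and the graph is dense or has least eigenvalue bounded below by a constant greater than −4, then every color class splits into blocks of bounded size, each satisfying an exact equitability condition of its own. This characterizes Hoffman colorings in that range. Above −4 the blocks are Dynkin diagrams, and the least eigenvalues that occur are exactly the numbers $-4\cos^2(\pi/h)$. We deduce an explicit classification of the Hoffman colorable graphs with least eigenvalue at least −3 and large chromatic number.

## 1. Introduction

Graphs are finite and simple. For a graph $G$ with an edge, let $A$ be its adjacency matrix, $\rho(G)$ its largest eigenvalue, and $-\nu(G)$ its least eigenvalue. Hoffman's bound is $\chi(G)\ge 1+\rho(G)/\nu(G)$. A proper coloring with exactly this many colors is a *Hoffman coloring*. We write $\varphi=(1+\sqrt5)/2$. For a vector $x$ and a vertex set $U$, the vector $x^U$ equals $x$ on $U$ and is zero elsewhere.

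### Previous results

Let $G$ be connected, with Hoffman coloring $V_1,\dots,V_c$, Perron vector $x$, and $\nu=\nu(G)$. Extending Abiad [1], Abiad, Bosma and van Veluw [2, Theorem 3.1] proved that

$$\sum_{v\in V_i,\ v\sim w}x_v=\nu x_w\qquad(w\notin V_i).\tag{1}$$

Their Decomposition Theorem [2, Theorem 3.3] follows from (1): any two or more color classes induce a Hoffman colorable graph with least eigenvalue $-\nu$, for which the restriction of $x$ is a positive eigenvector. They used it to classify the Hoffman colorable cones and line graphs. Regular and strongly regular graphs are studied further in [3].

The best classification so far is due to De Bruyn and van Veluw [5]. They determine all connected Hoffman colorable graphs with $\nu\le2$. Apart from bipartite and regular complete multipartite graphs, these are the "chromatically balanced" generalized line graphs, one graph on six vertices, and 245 exceptional graphs. They also determine all connected Hoffman colorable graphs with fewer than $3\chi$ vertices.

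### Systems and blocks

A **$(\nu,c)$-system** consists of:

- a finite nonempty set $P$ of *points*, with weights $z_p>0$;
- a finite set $V=V_1\sqcup\dots\sqcup V_c$ of colored *vertices*;
- a nonempty set $P_v\subseteq P$ for each vertex $v$ (repetitions are allowed).

We require that the numbers $x_v=\nu^{-1}\sum_{p\in P_v}z_p$ satisfy

$$\sum_{v\in V_i:\ p\in P_v}x_v=z_p\qquad(p\in P,\ 1\le i\le c).\tag{2}$$

The **blocks** of color $i$ are the components of the bipartite incidence graph between $V_i$ and $P$. We write $K\subseteq V_i$ for the vertex set of a block and $P(K)$ for its point set.

Condition (2) says that the blocks of each color partition $P$, and that $(\sqrt\nu\,x,z)$ restricts to a Perron vector of every block, with eigenvalue $\sqrt\nu$. Smith's theorem [4, §3.1] lists the connected graphs of spectral radius less than 2. It shows that if $\nu<4$, then $\nu=4\cos^2(\pi/h)$ for an integer $h\ge3$, and every block is a Dynkin diagram with Coxeter number $h$:

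$$A_{h-1},\qquad D_{h/2+1}\ (h\ge6\text{ even}),\qquad E_6,E_7,E_8\ (h=12,18,30\text{ respectively}).$$

A graph on $V$ **realizes** the system if each $V_i$ is independent and, for every block $K$ and every vertex $w$ of another color,

$$\sum_{v\in K,\ v\sim w}x_v=\sum_{p\in P_w\cap P(K)}z_p.\tag{3}$$

Summing (3) over the blocks of color $i$ gives (1). Thus (3) refines the Decomposition Theorem from color classes to blocks.

Let $N$ be the point–vertex incidence matrix, and put

$$S=A+\nu I-N^{T}N.$$

Two vertices $v,w$ of different colors form an **exceptional pair** if $S_{vw}\neq0$, that is, if $A_{vw}\ne|P_v\cap P_w|$.

A system is **linear** if $|P_v\cap P_w|\le1$ whenever $v,w$ have different colors. Its **intersection graph** joins two vertices of different colors when their point sets meet.

### New results

**Theorem 1 (Block Decomposition Theorem).** *For every $\Lambda<4$ and $m\ge1$ there are constants $c_0,D$ with the following property. Let $G$ be a connected graph with a proper coloring with $c\ge c_0$ colors, and let $\nu=\nu(G)$. Assume that*

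$$\nu\le\Lambda\qquad\text{or}\qquad |V(G)|\le mc.$$

*Then the coloring is a Hoffman coloring if and only if $G$ realizes a $(\nu,c)$-system with the same color classes. The system can then be chosen so that:*

1. *every block has at most $D$ vertices;*
2. *every vertex lies in at most $D$ exceptional pairs, and such pairs occur only between blocks with at least two common points;*
3. *$S$ is positive semidefinite on the union of any three blocks.*

**Theorem 2 (Least eigenvalues).** *Let $\mathcal H_c$ be the set of values $\nu(G)$ over connected Hoffman colorable graphs with $\chi(G)=c\ge2$.*

(a) *$\mathcal H_c$ contains $\rho(B)^2$ for every graph $B$ with an edge. In particular, its closure contains $[2+\sqrt5,\infty)$.*

(b) *For $\Lambda<4$ and $c\ge c_0(\Lambda)$, the elements of $\mathcal H_c$ that are at most $\Lambda$ are exactly the numbers $4\cos^2(\pi/h)\le\Lambda$ with $h=3,4,5,\dots$.*

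(c) *For $c\ge13$, we have $\mathcal H_c\cap[1,3]=\{1,2,\varphi^2,3\}$.*

(d) *Let $\theta=1+2\cos(2\pi/7)=2.2469\ldots$. Then $\mathcal H_c\cap(2,\theta)=\emptyset$ for every $c\ge3$, and $\theta\in\mathcal H_3$.*

By (d), the list in [5] contains every connected non-bipartite Hoffman colorable graph with $\nu<\theta$, and $\theta$ is the largest number with this property.

To state the classification we need two constructions.

*Golden graphs.* Let $\Gamma$ be a connected $c$-regular graph with a function $\tau:V(\Gamma)\to\mathbb Z$ such that $|\tau(p)-\tau(q)|=1$ on every edge. For each edge $pq$ with $\tau(p)>\tau(q)$, create two vertices, labeled $\{p\}$ and $\{p,q\}$. Join two vertices if they come from different edges and their labels meet. Call this graph $G(\Gamma,\tau)$.

*Switching.* The blocks of a $(3,c)$-system are copies of $D_4$ or $A_5$. Either side of the diagram can be the point set, so there are four types.

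| Type | Sets $P_v$ | Weights |
|---|---|---|
| I | $\{p\},\{p\},\{p\}$ | no condition |
| II | $\{p,q,r\}$ | $z_p=z_q=z_r$ |
| III | $\{p\},\{p,q\},\{q\}$ | $z_p=z_q$ |
| IV | $\{p,r\},\{r,q\}$ | $z_r=2z_p=2z_q$ |

In types III and IV, call $p,q$ the *ends*. Let $v_p$ be the vertex containing $p$ but not $q$, and define $v_q$ symmetrically. Two distinct blocks $K,K'$ of these types are *switchable* if they have the same ends $p,q$ and no other common point. *Switching* them replaces the edges $v_pv'_p,\ v_qv'_q$ of the intersection graph by $v_pv'_q,\ v_qv'_p$.

**Theorem 3 (Classification down to −3).** *There is an absolute constant $c_0$ such that a connected graph $G$ with $\nu(G)\le3$ and $\chi(G)=c\ge c_0$ is Hoffman colorable if and only if it is one of the following:*

- *$K_c$, with $\nu=1$;*
- *the intersection graph of a linear $(2,c)$-system, with $\nu=2$;*
- *a golden graph $G(\Gamma,\tau)$ with $\Gamma$ of degree $c$, with $\nu=\varphi^2$;*
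- *a graph obtained from the intersection graph of a linear $(3,c)$-system by switching zero or more switchable pairs, no two of which share a block, with $\nu=3$.*

*Moreover, for each odd prime $h$ and $c\ge c_0(h)$, the connected $c$-chromatic Hoffman colorable graphs with $\nu=4\cos^2(\pi/h)$ are exactly the connected intersection graphs of linear $(\nu,c)$-systems.*

The cases $\nu\le2$ are known from [5]. The others are new.

**Theorem 4 (Dense graphs).** *For every $m$ there is a constant $C$ such that the following holds. If $G$ is connected and Hoffman colorable, with $|V(G)|\le m\chi(G)$ and $\chi(G)>C$, then $\nu=\nu(G)$ is an integer. Moreover, deleting at most $C$ suitable classes of any Hoffman coloring leaves a disjoint union of copies of $K_{\nu,\dots,\nu}$.*

*For every $\varepsilon>0$, all but finitely many connected Hoffman colorable graphs with at most $(6-\varepsilon)\chi$ vertices are regular complete multipartite or are cones over two disjoint copies of $K_{2,\dots,2}$.*

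The constants in Theorems 1, 3 and 4 come from Ramsey's theorem and are large. Unlike [5], we do not list the sporadic graphs of small chromatic number. Section 8 shows that Theorem 1 does not extend to arbitrary $\Lambda$.

## 2. Three elementary lemmas

**Lemma 5.** *If a connected graph has a Hoffman coloring with $c$ colors, then every algebraic conjugate $\nu'$ of $\nu=\nu(G)$ lies in $[-\nu/(c-1),\ \nu]$.*

*Proof.* Both $-\nu$ and $(c-1)\nu$ are eigenvalues of the integer matrix $A$. Hence so are $-\nu'$ and $(c-1)\nu'$, and both are at least $-\nu$. ∎

By (2), we have $\sum_{v\in K}|P_v\cap P_w|x_v=\sum_{p\in P_w\cap P(K)}z_p$. So (3) is equivalent to

$$\sum_{v\in K}S_{wv}x_v=0.\tag{4}$$

**Lemma 6.** *Let $c\ge2$. If $G$ realizes a $(\nu,c)$-system and $A+\nu I\succeq0$, then every component of $G$ is Hoffman colorable, with chromatic number $c$ and least eigenvalue $-\nu$. These hypotheses hold for the intersection graph of any linear system.*

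*Proof.* Summing (3) over all blocks of colors other than that of $w$ gives $Ax=(c-1)\nu x$. So each component $G'$ has $\rho(G')=(c-1)\nu$, and

$$c\ge\chi(G')\ge1+(c-1)\nu/\nu(G')\ge c.$$

Equality holds throughout.

The intersection graph of a linear system has no exceptional pairs, so (4) holds. Its matrix $S$ is the direct sum of the matrices $\nu I-N_K^TN_K$, where $N_K$ is the incidence matrix of the block $K$. Each summand is positive semidefinite because $\|N_K\|=\sqrt\nu$. Hence $A+\nu I=N^TN+S\succeq0$. ∎

**Lemma 7.** *Let $G$ realize a $(\nu,c)$-system, and let $K,K'$ be blocks of different colors. There is no exceptional pair between $K$ and $K'$ in any of these cases:*

(a) *$|K|=1$;*

(b) *$|P(K)\cap P(K')|\le1$;*

(c) *$\nu=4\cos^2(\pi/h)$ with $h$ an odd prime.*

*Proof.* Let $X$ be the $K\times K'$ submatrix of $S$. By (4), every row and every column of $X$ is orthogonal to a positive vector. So it vanishes unless it has entries of both signs. This proves (a).

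For (b), suppose $P(K)\cap P(K')\subseteq\{p\}$. The rows and columns indexed by vertices not containing $p$ are nonnegative, so they vanish. Every remaining entry equals $A_{vw}-1\le0$. Hence $X=0$.

In case (c), the block $K$ is a path $A_{h-1}$, so the integer matrix $N_K^TN_K$ has order $(h-1)/2$. This is also the algebraic degree of its eigenvalue $\nu=2+2\cos(2\pi/h)$. Its characteristic polynomial is therefore irreducible over $\mathbb Q$. The rational vectors orthogonal to the eigenvector $x|_K$ form a proper invariant subspace of $\mathbb Q^K$, which must then be zero. The columns of $X$ lie in this subspace. ∎

## 3. Finding the points

The points will be the *quasi-cliques* of $G$. The next lemma is a version of the structure theory of Hoffman [6] and of Kim, Koolen and Yang [7]. We prove the exact form that we need.

**Lemma 8.** *For every real $\nu\ge1$ and integer $L\ge1$ there is a constant $d$ with the following property. If a graph satisfies $A+\nu I\succeq0$, then there is a family $P$ of nonempty vertex sets, with incidence matrix $N$, such that $S=A+\nu I-N^TN$ satisfies:*

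(a) *every principal submatrix of order at most $L$ is positive semidefinite;*

(b) *every row has at most $d$ nonzero off-diagonal entries.*

*Proof.* Write $A+\nu I$ as the Gram matrix of vectors $u_v$. Let $n$ be an integer that is large in terms of $\nu$ and $L$. Put $b=16\nu^2$ and $\delta=b/n\le1/4$.

For a nonempty clique $C$, let $e_C=|C|^{-1}\sum_{v\in C}u_v$. Then $\|e_C\|^2=1+(\nu-1)/|C|\le\nu$. If a clique is split into nonempty parts $C_0,C_1$, then

$$\|e_{C_1}-e_{C_0}\|^2=(\nu-1)\left(\frac1{|C_0|}+\frac1{|C_1|}\right).$$

By Cauchy–Schwarz,

$$\|y\|^2\le\nu\ \text{ and }\ \langle y,e_{C_1}-e_{C_0}\rangle\ge\tfrac12\quad\Longrightarrow\quad\min(|C_0|,|C_1|)\le b.\tag{5}$$

The conclusion also holds trivially when one part is empty.

*Step 1: quasi-cliques.* For an $n$-clique $C$, let $Q(C)=\{w:\langle e_C,u_w\rangle>1/2\}$. Then $C\subseteq Q(C)$, and

$$|\langle e_C,u_w\rangle-\mathbf 1_{Q(C)}(w)|\le\delta\qquad\text{for all }w.\tag{6}$$

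Indeed, for $w\in C$ the inner product is $1+(\nu-1)/n$. For $w\notin C$ it is the fraction of $C$ adjacent to $w$. Split $C$ into the neighbors and non-neighbors of $w$, and apply (5) with $y=u_w$. This shows that the fraction is within $\delta$ of 0 or 1.

*Step 2: distinct quasi-cliques are almost orthogonal.* Let $C,C'$ be $n$-cliques with $Q(C)\ne Q(C')$. Put $C_1=C'\cap Q(C)$ and $C_0=C'\setminus C_1$. By (6), and (5) with $y=e_C$, one of these parts has size at most $b$. Also by (6), $\langle e_C,e_{C'}\rangle$ is within $\delta$ of $|C_1|/n$.

Suppose $|C_0|\le b$. Then $\|e_C-e_{C'}\|^2\le2(1+\delta)-2(1-2\delta)=6\delta$. By (6), the indicator functions of $Q(C)$ and $Q(C')$ differ everywhere by at most $2\delta+\sqrt{6\delta\nu}$. This is less than 1 for large $n$, a contradiction.

Hence $|C_1|\le b<n$, and

$$|\langle e_C,e_{C'}\rangle|\le2\delta.\tag{7}$$

In particular, for any two $n$-cliques,

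$$C'\subseteq Q(C)\quad\Longrightarrow\quad Q(C')=Q(C).\tag{8}$$

Let $P$ be the family of distinct sets $Q(C)$. For each $Q\in P$, choose an $n$-clique $C$ with $Q=Q(C)$, and put $e_Q=e_C$.

*Step 3: each vertex lies in at most $\nu$ members of $P$.* Suppose $v$ lies in $t=\lfloor\nu\rfloor+1$ members, and let $y$ be the sum of their vectors $e_Q$. Then $\langle y,u_v\rangle\ge t(1-\delta)$ and $\|y\|^2\le t+2t^2\delta$. Hence $t(1-\delta)^2\le\nu(1+2t\delta)$. Since $t>\nu$, this is false for large $n$.

*Step 4: proof of (a).* Let $U$ be a set of at most $L$ vertices, and let $F$ consist of the members of $P$ that meet $U$. Then $|F|\le\nu L$. By (6) and (7), the matrix

$$M=\begin{pmatrix}I&N_{F,U}\\N_{F,U}^T&A_U+\nu I\end{pmatrix}$$

is entrywise within $2\delta$ of the Gram matrix of the vectors $e_Q$ $(Q\in F)$ and $u_v$ $(v\in U)$.

Only finitely many matrices have this form with $|U|\le L$ and $|F|\le\nu L$. Each one that is not positive semidefinite has positive distance from the closed cone of positive semidefinite matrices. So $M\succeq0$ once $n$ is large in terms of $\nu$ and $L$. Its Schur complement $S_U$ is then positive semidefinite as well.

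*Step 5: proof of (b).* Fix $n$. By Bessel's inequality, applied to $u_v$ or to $e_Q$, an independent set contained in the neighborhood of a vertex $v$, or in some $Q\in P$, has size at most $4\nu^2$. Let $R$ be the Ramsey number $R(n,\lfloor4\nu^2\rfloor+1)$.

If $w\ne v$ and $S_{vw}\ne0$, then $w$ lies in one of the following sets.

- The neighbors of $v$ that share no member of $P$ with $v$. This set has no $(n-1)$-clique, since adding $v$ would give an $n$-clique $C\subseteq Q(C)$.
- The non-neighbors of $v$ in some $Q\ni v$. An $n$-clique $C$ in this set would have $Q(C)=Q$ by (8), although $\langle e_C,u_v\rangle=0$.
- The intersection of two distinct members of $P$ that contain $v$. This has no $n$-clique, by (8).

Each of these sets has fewer than $R$ vertices. So $d=(1+\nu+\nu^2)R$ suffices. ∎

## 4. Proof of Theorem 1

The "if" direction is Lemma 6. For the converse, let $V_1,\dots,V_c$ be a Hoffman coloring and $x$ the Perron vector.

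**Step 1: only finitely many values of $\nu$ can occur.** Suppose $\nu\le\Lambda$. Choose $c_1\ge2$ with $\Lambda c_1/(c_1-1)<4$. For $c\ge c_1$, Lemma 5 puts all conjugates of the algebraic integer $\nu$ in $[-\Lambda/(c_1-1),\Lambda]$. By the Schur–Pólya theorem [10], a real interval of length less than 4 contains only finitely many complete sets of conjugate algebraic integers.

Suppose instead that $|V(G)|\le mc$. The two smallest classes have at most $2m$ vertices in total, and by (1) they induce a graph of spectral radius $\nu$. Again there are finitely many possibilities, and $\nu\le2m$.

We may therefore fix $\nu$ and let the constants depend on it. Define an integer $\ell$ as follows.

- If $\nu\le\Lambda$, let $\ell$ be the largest order of a connected graph of spectral radius at most $\sqrt\nu$. This is finite by Smith's theorem, since $\sqrt\nu<2$.
- Otherwise, let $\ell=\lceil m\nu^2\rceil$. In this case every color class has at most $\ell$ vertices. Indeed, the smallest class has at most $m$ vertices, and by (1) every other vertex has a neighbor in it. By interlacing with an induced star, a vertex has at most $\nu^2$ neighbors in any one class.

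Apply Lemma 8 with $L=3\ell$ to obtain $P,N,S,d$. Let $P_v$ be the set of members of $P$ that contain $v$. For now, call a component of the incidence graph between $V_i$ and $P$ a block if it meets $V_i$.

**Step 2: every block has at most $\ell$ vertices.** Only the case $\nu\le\Lambda$ needs proof. In a larger block we could choose a set $U$ of $\ell+1$ vertices which, together with all their points, form a connected incidence graph. Since $U$ is independent, Lemma 8(a) gives $\nu I-N_U^TN_U=S_U\succeq0$. That incidence graph then has spectral radius at most $\sqrt\nu$, contradicting the choice of $\ell$.

Consequently, $S$ is positive semidefinite on the union of any three blocks.

**Step 3: the key inequality.** We do not know that the whole matrix $S$ is positive semidefinite, so we argue block by block. Put

$$\eta_K=(x^K)^TSx^K\ge0,\qquad\eta=\sum_K\eta_K,$$

where the sum is over the blocks of all colors. For distinct blocks $K,K'$, positive semidefiniteness on $K\cup K'$ gives

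$$(x^K)^TSx^{K'}\le\tfrac12(\eta_K+\eta_{K'}).$$

For fixed $K$, the left side is zero for all but at most $\ell d$ blocks $K'$. Hence

$$x^TSx\le(1+\ell d)\eta.\tag{9}$$

Write $x^i=x^{V_i}$ and $z^i=Nx^i$. Equation (1) says that $(A+\nu I)x^i=\nu x$ for every $i$. Thus $(N^TN+S)(x^i-x^j)=0$, and so

$$\|z^i-z^j\|^2+(x^i-x^j)^TS(x^i-x^j)=0.$$

The entries of $S$ between different blocks of the same color vanish, so $\sum_i(x^i)^TSx^i=\eta$. Summing the last display over $i<j$ therefore gives

$$\sum_{i<j}\|z^i-z^j\|^2+c\,\eta-x^TSx=0.$$

Together with (9), this yields

$$\sum_{i<j}\|z^i-z^j\|^2+(c-1-\ell d)\,\eta\le0.$$

If $c>1+\ell d$, then all the $z^i$ equal a single vector $z$, and every $\eta_K$ is zero.

**Step 4: the system.** Every point is incident with some vertex, so $z>0$. The identity $Nx^i=z$ is (2).

For any block $K$ and any vertex $w$, the matrix $S$ is positive semidefinite on $K\cup\{w\}$, and $\eta_K=0$. Hence $(Sx^K)_w=0$. Thus $Sx^K=0$, that is,

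$$\big((A+\nu I)x^K\big)_w=\sum_{p\in P_w\cap P(K)}z_p\qquad\text{for all }w.$$

For $w\in K$ this reads $\nu x_w=\sum_{p\in P_w}z_p$, which also shows that $P_w\neq\emptyset$. For $w$ of another color it is (3). So we have a $(\nu,c)$-system, and $G$ realizes it.

Take $D\ge\max(\ell,d)$. Properties 1 and 3 follow from Step 2. Property 2 follows from Lemmas 8(b) and 7(b). ∎

## 5. Proof of Theorem 2

**(a)** Replacing $B$ by a suitable component of its bipartite double, we may assume that it is connected and bipartite, with parts $\{1,\dots,k\}$ and $W$. Let $\zeta$ be its Perron vector. Put

$$P=\{1,\dots,k\}^c,\qquad z_p=\prod_{i=1}^c\zeta_{p_i}.$$

For each axis-parallel line in direction $i$, add a copy of $W$ to $V_i$, incident with the $k$ points of that line as in $B$. On each line, $z$ is proportional to $(\zeta_1,\dots,\zeta_k)$, so this is a $(\rho(B)^2,c)$-system. It is linear, because lines in different directions share at most one point. Now apply Lemma 6.

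The statement about the closure follows from Shearer's theorem [11] that every real number at least $\sqrt{2+\sqrt5}$ is a limit of spectral radii of graphs.

**(b)** Theorem 1 and Smith's theorem show that no other values occur. Part (a), with $B=A_{h-1}$, shows that all these values do occur.

For (c) and (d) we use the following fact.

> $(*)$ If $w\le2$ is an algebraic integer whose conjugates all lie in $[-5/4,w]$, then $w\in\{-1,0,1,\varphi,2\cos(\pi/7),2\}$.

By Kronecker's theorem [8], an algebraic integer with all conjugates in $[-2,2]$ has the form $\omega+\omega^{-1}$ for a root of unity $\omega$. Since $w$ is the largest of its conjugates, $w=2\cos(2\pi/k)$ for some $k\ge1$. Its least conjugate is

- $-2\cos(\pi/k)$ if $k$ is odd,
- $-2\cos(2\pi/k)$ if $4\mid k$,
- $-2\cos(4\pi/k)$ if $k\equiv2\pmod4$.

This is at least $-5/4$ only for $k\in\{1,3,4,6,10,14\}$, which proves $(*)$.

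**(c)** Let $c\ge13$ and $\nu\le3$. By Lemma 5, $(*)$ applies to $\nu-1$. Thus $\nu\in\{1,2,\varphi^2,1+2\cos(\pi/7),3\}$. The fourth value has the conjugate $1-2\cos(2\pi/7)<-0.24<-\nu/12$, so Lemma 5 excludes it. The other four values occur by (a).

**(d)** Let $c\ge3$, suppose $2<\nu<\theta$, and put $f(t)=t^2-t-1$. Since $\nu>2$, the polynomial $f$ maps $[-\nu/2,\nu]$ into $[-5/4,f(\nu)]$. Also

$$1<f(\nu)<f(\theta)=2\cos(\pi/7).$$

By Lemma 5 and $(*)$, $f(\nu)=\varphi$. The discriminant of $f(t)-\varphi$ is $7+2\sqrt5$. It has norm 29, so it is not a square in $\mathbb Q(\sqrt5)$. Hence the other root $1-\nu$ is a conjugate of $\nu$. But $1-\nu<-\nu/2$, contradicting Lemma 5.

To show $\theta\in\mathcal H_3$, take the triangular grid on the 15 triples $(i,j,k)$ of nonnegative integers with sum 4. Two triples are adjacent if their difference is a permutation of $(1,-1,0)$. The residue of $j+2k$ modulo 3 is a proper coloring.

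Put $a=\theta^2-\theta$ and $b=\theta^2-1$, so that $\theta<a<b$. Let $x$ take the values $1,\theta,a,b$ on the permutations of $400,310,220,211$ respectively. From $\theta^3=2\theta^2+\theta-1$ we get $Ax=2\theta x$.

Give each triangle $\Delta$ a positive weight $w_\Delta$ according to the values of $x$ on it. (These weights are modeled on Ocneanu's cells for the $SU(3)$ fusion graphs.)

| Values of $x$ | $1,\theta,\theta$ | $\theta,\theta,b$ | $\theta,a,b$ | $a,b,b$ | $b,b,b$ |
|---|---|---|---|---|---|
| $w_\Delta$ | $\theta$ | $a$ | $\theta a$ | $a(b-\theta)$ | $b^2-a(b-\theta)$ |

Since $\theta+a=\theta^2$ and $a+\theta a=\theta b$, the triangles on each edge $uv$ have total weight $x_ux_v$. The triangles at a vertex $v$ therefore have total weight $\frac12x_v(Ax)_v=\theta x_v^2$. It follows that

$$y^T(A+\theta I)y=\sum_\Delta w_\Delta\Big(\sum_{v\in\Delta}y_v/x_v\Big)^2\ge0.$$

So $\nu\le\theta$, while $\rho=2\theta$ and $\chi\le3$. Hoffman's bound forces $\nu=\theta$ and is attained. ∎

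## 6. Proof of Theorem 3

Let $G$ be Hoffman colorable with enough colors, and take the system given by Theorem 1.

If there are no exceptional pairs, the system is linear and $G$ is its intersection graph. Conversely, connected intersection graphs of linear systems are Hoffman colorable by Lemma 6. Together with Lemma 7(c), this proves the statement for odd primes $h$.

If $\nu\le3$, then $h\in\{3,4,5,6\}$. We treat both directions of the theorem in each case.

**Case $h=3$, $\nu=1$.** Each block has one point and one vertex, so the only connected intersection graph is $K_c$.

**Case $h=4$, $\nu=2$.** Each block is $A_3$, and so has only one vertex or only one point. By Lemma 7 there are no exceptional pairs.

**Case $h=5$, $\nu=\varphi^2$.** Since 5 is prime, the system is linear and $G$ is its intersection graph. Each block has two vertices, with sets $\{p\}$ and $\{p,q\}$, where $z_p=\varphi z_q$.

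By linearity, the pairs $\{p,q\}$ form a simple $c$-regular graph $\Gamma$ on $P$. It is connected because $G$ is. After rescaling, $z_p=\varphi^{\tau(p)}$ for an integer-valued function $\tau$, and $G=G(\Gamma,\tau)$.

Conversely, given $(\Gamma,\tau)$, the parity of $\tau$ shows that $\Gamma$ is bipartite. By Kőnig's theorem, its edges split into $c$ perfect matchings. Using these as colors, with $z_p=\varphi^{\tau(p)}$, gives a linear $(\varphi^2,c)$-system with intersection graph $G(\Gamma,\tau)$.

**Case $h=6$, $\nu=3$.** By Lemma 7, blocks of types I and II are involved in no exceptional pair. On any three blocks, we may write the integer matrix $S$ as the Gram matrix of vectors $s_v$. The entries of $S$ within a block give:

- in type IV, $s_{v_p}=\gamma$ and $s_{v_q}=-\gamma$ for a unit vector $\gamma$;
- in type III, with middle vertex $e$, we have $s_e=\beta$, $s_{v_p}=\gamma-\beta$ and $s_{v_q}=-\gamma-\beta$ for orthonormal vectors $\beta,\gamma$.

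Both $\beta$ and $\gamma$ are integer combinations of the $s_v$. Exchanging the names of the ends changes the sign of $\gamma$.

*The vector $\beta$ is orthogonal to $s_w$ for every $w$ of another color.* Put $t=\langle\beta,s_w\rangle\in\mathbb Z$ and $k=|P_w\cap\{p,q\}|$. Then

$$k+t=A_{ew}\in[0,1],\qquad k-2t=A_{v_pw}+A_{v_qw}\in[0,2].$$

Subtracting gives $-2\le3t\le1$, so $t=0$.

*Every exceptional pair comes from a switch.* Suppose there is an exceptional pair between $K$ and $K'$. By the previous paragraph, the unit vectors $\gamma,\gamma'$ have a nonzero integer inner product. Name the ends $p',q'$ of $K'$ so that $\gamma'=-\gamma$. The only nonzero entries of $S$ between the two blocks are then

$$S_{v_pv'_{p'}}=S_{v_qv'_{q'}}=-1,\qquad S_{v_pv'_{q'}}=S_{v_qv'_{p'}}=1.\tag{10}$$

An entry $+1$ forces the two point sets to be disjoint. An entry $-1$ forces them to meet.

The middle point $r$ of a type IV block belongs to both of its end vertices, and the two end vertices of the other block cover all of that block's points. So the entries $+1$ show that a middle point of either block does not belong to the other. The entries $-1$ now force $p=p'$ and $q=q'$. Thus $K,K'$ are switchable, and (10) says precisely that they have been switched.

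The four pairs in (10) have $|P_v\cap P_w|\le1$. So does every non-exceptional pair of different colors. Hence the system is linear.

*No block is switched twice.* Suppose $K$ is switched with two distinct blocks $K'$ and $K''$. All three have ends $p,q$, and $\gamma'=\gamma''=-\gamma$. Then $S_{v'_pv''_p}=1$, although both vertices contain $p$. This is impossible. So $G$ has the stated form.

Conversely, take a linear $(3,c)$-system and switch some switchable pairs, no two sharing a block. Since $x_{v_p}=x_{v_q}$ in types III and IV, the entries (10) satisfy (4). So the new graph realizes the system.

Its matrix $S$ is a direct sum over the unswitched blocks and the switched pairs. On an unswitched block it is positive semidefinite, as in Lemma 6. On a switched pair it is the Gram matrix of the vectors above, with $\gamma'=-\gamma$ and the remaining unit vectors chosen orthogonal. Thus $S\succeq0$, and Lemma 6 applies. ∎

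## 7. Proof of Theorem 4

Let $c=\chi(G)$ be large, and take the system given by Theorem 1. Since $S_{vv}\ge0$, each vertex has at most $\nu\le2m$ points. The smallest color class covers $P$, so $|P|\le2m^2$.

Suppose $P_v$ contains two given points. Any other vertex containing both lies in the block of $v$ or forms an exceptional pair with $v$. So at most $2D\binom{|P|}2$ vertices have more than one point. Choose $C=C(m)$ larger than both this bound and $c_0$, and delete the color classes of these vertices.

Every remaining block is a star centered at a point. Its spectral radius is $\sqrt\nu$, so it has exactly $\nu$ vertices. In particular, $\nu$ is an integer. By Lemma 7(b), the remaining graph consists of $|P|$ disjoint copies of $K_{\nu,\dots,\nu}$.

Now let $|V(G)|\le(6-\varepsilon)c$. Bounded values of $c$ account for finitely many graphs. For large $c$, the inequality $|P|\nu(c-C)\le(6-\varepsilon)c$ gives $|P|\nu\le5$.

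If $\nu=1$, then $G$ is complete. If $|P|=1$, then $G=K_{\nu,\dots,\nu}$. Otherwise $|P|=\nu=2$, and by Lemma 7 the system is linear with intersection graph $G$. Linearity and connectedness force exactly one vertex to contain both points. Thus $G$ is the cone over two disjoint copies of $K_{2,\dots,2}$. ∎

## 8. Some restriction on Λ is necessary

We show that the conclusion of Theorem 1 fails for $\Lambda=32$.

Fix $c$. By [9], there are arbitrarily large connected 8-regular bipartite graphs whose eigenvalues other than $\pm8$ have absolute value at most $2\sqrt7$. Take one with parts $V_1$ and $P'$, each of size $r\ge16(c-1)$. For $v\in V_1$, let $P_v$ be its neighborhood.

Let $P''$ be a further set of $r$ points. Let $V_2,\dots,V_c$ be the edge sets of edge-disjoint 16-regular spanning subgraphs of the complete bipartite graph between $P'$ and $P''$. For such an edge $v$, let $P_v$ be its pair of ends. Join two vertices of different colors when their point sets meet.

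Let $N$ be the incidence matrix. For any vector $y$, with $y^i=y^{V_i}$,

$$y^T(A+32I)y=\|Ny\|^2+\sum_i\big(32\|y^i\|^2-\|Ny^i\|^2\big).$$

The terms with $i\ge2$ are nonnegative. Put $s=\sum_{v\in V_1}y_v$. By the eigenvalue assumption, the term with $i=1$ is at least $-32s^2/r$. Pairing $Ny$ with $\mathbf 1_{P'}-\mathbf 1_{P''}$ gives $\|Ny\|^2\ge(8s)^2/(2r)=32s^2/r$. Hence $A+32I\succeq0$.

The vector equal to 4 on $V_1$ and 1 elsewhere is an eigenvector with eigenvalue $32(c-1)$. So every component is Hoffman colorable, with $c$ colors and $\nu=32$.

Choose one vertex of each color $2,\dots,c$ through a fixed point of $P''$. These form a clique $Z$, and every vertex of $V_1$ has at most 8 neighbors in $Z$.

Suppose the component containing $Z$ realized some system as in Theorem 1. In that system each vertex has at most 32 points, by property 3. By property 2, some point then belongs to at least $(c-2-D)/32$ vertices of $Z$. By (2), this point also belongs to a vertex of $V_1$, which is adjacent to all but at most $D$ of them. For large $c$ this is a contradiction.

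We do not know the largest $\Lambda$ for which Theorem 1 holds, nor whether $c_0$ can be chosen independently of $\Lambda<4$. We have also not listed the possible exceptional pairs for composite $h>6$.
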